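\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{propP}{Prop-P}
\newtheorem*{propI}{Prop-I}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\bbS{\mathbb S}
\newcommand\CP{\mathbb{CP}}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\CI{C^{\infty}}
\newcommand\pa{\partial}
\newcommand\ddb{i\partial\bar\partial}
\newcommand\tG{\widetilde\Gamma}
\newcommand\MA{\operatorname{MA}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\osc{\operatorname{osc}}
\newcommand\ind{\operatorname{ind}}
\newcommand\im{\operatorname{im}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\GL{\operatorname{GL}}
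\newcommand\UU{\operatorname{U}}

\begin{document}
\title{The Nirenberg problem on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of prescribing the Ricci potential of a K\"ahler
metric, which in dimension one is Nirenberg's problem. On a Fano manifold
it is solvable for a set of data which is open and dense in the uniform
norm if and only if the manifold is K-semistable. On projective space the
solvable data are dense in $C^{1,\gamma}$ for every $\gamma<1,$ but not in
$C^2.$ For small data on projective space there is an index criterion of
Bahri--Coron type, with a contribution from each boundary stratum of the
space of Fubini--Study metrics.
\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with the question of which functions are Ricci
potentials of K\"ahler metrics. On the Riemann sphere this is Nirenberg's
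problem of prescribing a positive Gauss curvature. In higher dimensions it
is the critical case of the Monge--Amp\`ere equation studied by Aubin
\cite{Au2}. We determine exactly when the problem is solvable for generic
data and, for projective space, the degree of regularity at which generic
solvability ceases.

Throughout, $X$ is a Fano manifold of dimension $n$ and K\"ahler forms lie
in $2\pi c_1(X).$ For such a form $\omega,$ of volume $V=\int\omega^n,$ we
write
\[
\omega_u=\omega+\ddb u,\qquad \MA(u)=V^{-1}\omega_u^n,\qquad \nu=\MA(0),
\]
and denote by $\mu$ the volume form of mass one with Ricci form $\omega.$

\begin{definition}
A real function $F\in\CI(X)$ is \emph{admissible} if there is a K\"ahler
form $\omega_u$ with $\Ric(\omega_u)=\omega_u-\ddb F.$ Equivalently, for
some $c>0,$
\begin{equation}
\MA(u)=c\,e^{F-u}\mu.
\label{eq}\end{equation}
We write $\cP(X)$ for the set of admissible functions and $\cP^\circ(X)$
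for its interior in $\CI(X)$ with respect to the uniform norm.
\end{definition}

Both sets are invariant under automorphisms and the addition of
constants. For the round metric on $\CP^1,$ \eqref{eq} says that
$e^{-u}\omega$ has Gauss curvature $ce^F.$ If $X$ is K\"ahler--Einstein
then the vanishing of the Futaki invariant \cite{Fu} gives the necessary
condition
\begin{equation}
\int(\xi F)\,\omega_u^n=0\quad\text{for every real holomorphic vector
field }\xi,
\label{KW}\end{equation}
which extends that of Kazdan and Warner \cite{KW}.

It follows from known results that every function is admissible precisely
when $X$ is K-stable. Indeed $X$ is then K\"ahler--Einstein,
\cite{CDS,Ti3}, its Ding functional is coercive, \cite{Ti2,PSSW}, and
\eqref{eq} is solved by minimization. Conversely, if $0$ is admissible then
$X$ is K-polystable \cite{Be2}. If it is not K-stable there is a
non-constant $F$ with holomorphic gradient, and this violates
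\eqref{KW}. So the problem lies with the manifolds, such as $\CP^n,$ which
are not K-stable.

\begin{mainthm}
If a Fano manifold $X$ is K-semistable then $\cP^\circ(X)$ is dense in
$\CI(X)$ for the uniform norm. If it is not, then no function of
sufficiently small oscillation is admissible.
\end{mainthm}

On spheres the density of the prescribable curvatures is due to Bourguignon
and Ezin \cite{BE} in $L^p,$ and to Y.~Y.~Li \cite{YL} in $C^0$ and in
H\"older norms. For $n\ge2$ and $X$ not K-stable, the existence results
known to us either impose a symmetry on $F$ or, following Aubin
\cite{Au1}, solve the equation only modulo first eigenfunctions, see Ding
and Tian \cite{DT}. The approximation of the single function $F=0$ goes
back to Bando \cite{Ba}, and its connection with K-semistability to C.~Li
\cite{CL}. Like Bando we use a subcritical equation. For general $F$ its
solutions come with no lower bound on the Ricci curvature, so the uniform
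estimate is obtained differently. The openness in the uniform norm does not
follow from the implicit function theorem, since the equation is fully
nonlinear. It rests on a Lyapunov--Schmidt reduction for perturbations
which are small only in $L^1.$

The same reduction locates the threshold of regularity on projective space.

\begin{propP}
For every $n\ge1$ and $\gamma<1$ the set $\cP^\circ(\CP^n)$ is dense in
$\CI(\CP^n)$ for the $C^{1,\gamma}$ norm. The set $\cP(\CP^n)$ is not dense
for the $C^2$ norm.
\end{propP}

There is also a criterion for individual functions. Let $\cS$ be the convex
body of non-negative Hermitian matrices of size $N=n+1$ and trace one, and
let $\cS_k$ be its stratum of rank $k.$ The interior $\cS_N$ parameterizes
the Fubini--Study metrics. Regard $h\in\CI(\CP^n)$ as a function on
$\bbC^N\setminus0$ and set
\[
\Gamma(S)=\bbE\,h(Z),\qquad S\in\cS,
\]
where $Z$ is a centered complex Gaussian vector of covariance $S.$ This is
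a Fubini--Study average of $h$ over $\bbP(\im S),$ so its restriction
$\Gamma_k$ to $\cS_k$ is smooth, and $\Gamma_1=h.$ For $S\in\cS_k,$ $2\le
k\le n,$ define a Hermitian form on $\ker S$ by
\[
Q_S(y)=\bbE\sum_{j,l}h_{j\bar l}(Z)\,y_j\bar y_l.
\]
For $k=1$ we take $Z$ in this formula to be a unit vector in $\im S,$ so
that $Q_S$ is the Levi form of $h.$ A \emph{boundary critical point} is a
critical point of one of $\Gamma_1,\dots,\Gamma_n.$ It is
\emph{non-degenerate} if both $Q_S$ and the Hessian of $\Gamma_k$ are
non-degenerate, and $\ind(S)$ is then the Morse index of this Hessian. We
say that $h$ is non-degenerate if all its boundary critical points are.

\begin{propI}
A non-degenerate $h$ has finitely many boundary critical points. If the sum
over them
\begin{equation}
\sigma(h)=\sum_{Q_S>0}(-1)^{\ind(S)}
\label{sum}\end{equation}
is not $1,$ then $\epsilon h$ is admissible for all sufficiently small
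$|\epsilon|.$ The non-degenerate functions are open and dense in
$\CI(\CP^n),$ and for every $n$ some of them have $\sigma(h)\ne1.$
\end{propI}

\noindent For $n=1$ this is the condition of Chang and Yang \cite{CY1,CY2},
see also Bahri and Coron \cite{BC}. The criterion is only sufficient, and
the range of $\epsilon$ depends on $h.$ We do not obtain a characterization
of the individual admissible functions.

The reduction is carried out in \S\ref{mean}, for any K\"ahler metric. It
is applied to projective space in \S\ref{proj}, where Prop-P is proved. In
\S\ref{strata} the behavior of $\Gamma$ at the boundary of $\cS$ is
analyzed, leading to Prop-I. General Fano manifolds are treated in
\S\ref{sub}.

\section{Perturbation in the mean}\label{mean}

Fix a K\"ahler form $\omega.$ The norms $\|\cdot\|_p$ are taken with
respect to $\nu,$ and we set
\[
\Delta u=n\,\ddb u\wedge\omega^{n-1}/\omega^n,\qquad
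\Lambda=\ker(\Delta+1).
\]
If $\Ric(\omega)=\omega-\ddb F$ then $F+H$ is admissible exactly when
$\MA(v)=ce^{H-v}\nu$ has a smooth solution with $\omega_v>0.$ We use two
standard results, due respectively to Ko\l odziej \cite{Ko1,Ko2,Ko3} and to
Sz\'ekelyhidi and Tosatti \cite{ST}.
\begin{enumerate}
\item[(K)] If $0\le f\in L^2$ and $\int f\nu=1$ then $\MA(v)=f\nu$ has a
unique continuous $\omega$-plurisubharmonic solution of mean zero. On a set
of such $f$ bounded in $L^2,$ the solutions are bounded in a H\"older space
and $f\mapsto v$ is continuous from $L^1$ to $C^0.$
\item[(R)] If $\Phi$ is smooth, a bounded $\omega$-plurisubharmonic
solution of the equation $\MA(v)=e^{\Phi(v,x)}\nu$ is smooth.
\end{enumerate}

Integration by parts is valid for bounded $\omega$-plurisubharmonic
functions. It gives the usual expression for Aubin's functional,
\begin{equation}
I(v)=\int v\,(\nu-\MA(v))
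=\frac1V\sum_{j=0}^{n-1}\int i\pa v\wedge\bar\pa v\wedge
\omega_v^j\wedge\omega^{n-1-j}\ \ge\ \frac1n\|\pa v\|_2^2.
\label{I}\end{equation}
This functional controls the whole nonlinear part of the Monge--Amp\`ere
operator, viewed as a distribution.

\begin{lemma}\label{quad}
For $v$ bounded and $\omega$-plurisubharmonic and $\psi$ smooth,
\[
\Big|\int\psi\,(\MA(v)-\nu)-\int v\,\Delta\psi\,\nu\Big|
\le C\|\psi\|_{C^2}I(v).
\]
\end{lemma}

\begin{proof}
We have $\omega_v^n-\omega^n-n\,\ddb v\wedge\omega^{n-1}=(\ddb v)^2\wedge
\Theta,$ where
\[
\Theta=\sum_{j=0}^{n-2}(n-1-j)\,\omega_v^j\wedge\omega^{n-2-j}
\]
is closed and positive. The quantity to be estimated is therefore
\[
\frac1V\Big|\int i\pa v\wedge\bar\pa v\wedge\ddb\psi\wedge\Theta\Big|.
\]
Since $\pm\ddb\psi\le C\|\psi\|_{C^2}\omega,$ the result follows from
\eqref{I}.
\end{proof}

\begin{proposition}\label{red}
For each $M$ there are $\epsilon_0,C>0$ with the following property. If
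$H\in\CI(X)$ satisfies $\|H\|_\infty\le M$ and $\|H\|_1\le\epsilon_0,$ then
there are $\theta\in\Lambda,$ $c>0$ and a K\"ahler form $\omega_v$ such
that
\begin{equation}
\MA(v)=c\,e^{H+\theta-v}\nu,\qquad \|\theta\|_\infty\le C\|H\|_1.
\label{redeq}\end{equation}
\end{proposition}

\begin{proof}
Set $r=\|H\|_1^{1/2},$ which we may assume lies in $(0,1],$ and consider
the closed convex set
\[
\cK=\Big\{\phi\in C^0(X);\ \int\phi\,\nu=0,\ \|\phi\|_\infty\le1,\
\|\phi\|_2\le r\Big\}.
\]
For $\phi\in\cK$ let $v=v(\phi)$ be the solution in (K) with
$f=e^{H-\phi}/\int e^{H-\phi}\nu.$ These densities are bounded by
$e^{2M+2}.$ Pointwise $e^{H-\phi}=1-\phi+O(|H|+\phi^2),$ so
\begin{equation}
f=1-\phi+e,\qquad\|e\|_1\le Cr^2.
\label{f}\end{equation}
Here and below the constants depend on $\omega$ and $M.$ By (K) the map
$\phi\mapsto v$ is continuous and compact. Moreover $\|v\|_\infty$ is
bounded, and tends to $0$ with $r$ uniformly in $H$ and $\phi.$ From
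\eqref{f},
\[
I(v)=\int v(\phi-e)\,\nu\le r\|v\|_2+Cr^2,
\]
while $\|v\|_2^2\le CI(v)$ by \eqref{I} and Poincar\'e's inequality. Hence
\begin{equation}
I(v)\le C_1r^2.
\label{Ir}\end{equation}

Now fix $\lambda=\max(1,4nC_1).$ Let $\Pi$ be the spectral projection of
$-\Delta$ for the interval $(0,\lambda],$ let $\Pi_\Lambda$ be the
projection onto $\Lambda$ and let $G=(-\Delta)^{-1}$ on functions of mean
zero. By \eqref{I} and \eqref{Ir},
\begin{equation}
\|(1-\Pi)v\|_2\le r/2.
\label{high}\end{equation}
On the other hand, apply Lemma~\ref{quad} to each member of a basis of
eigenfunctions for the range of $\Pi.$ With \eqref{f} and \eqref{Ir} this
gives
\begin{equation}
\|\Pi(v-G\phi)\|_\infty\le Cr^2.
\label{low}\end{equation}

The operator $L=1-\Pi_\Lambda-G$ acts as $-1$ on $\Lambda,$ and as
$1-1/\lambda_j$ on the eigenspace for an eigenvalue $\lambda_j\ne1.$ So it
is invertible on the range of $\Pi$ and we may set
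\[
\cT\phi=L^{-1}\Pi(v-G\phi)+(1-\Pi)v.
\]
By \eqref{high} and \eqref{low},
\[
\|\cT\phi\|_2\le Cr^2+r/2,\qquad
\|\cT\phi\|_\infty\le Cr^2+C\|v\|_\infty.
\]
For small $r,$ $\cT$ is therefore a continuous compact map of $\cK$ to
itself, and Schauder's theorem provides a fixed point $\phi.$ It satisfies
$(1-\Pi)\phi=(1-\Pi)v$ and $(1-\Pi_\Lambda)\Pi\phi=\Pi v.$ That is,
$\phi=v-\theta$ with $\theta=-\Pi_\Lambda\phi.$ This is the equation in
\eqref{redeq}, and $v$ is smooth by (R). Finally
$\Pi\phi=L^{-1}\Pi(v-G\phi),$ so \eqref{low} gives $\|\theta\|_\infty\le
Cr^2.$
\end{proof}

When $\Lambda=0$ there is no correction term. This can always be arranged,
by the variational formula of Apostolov, Jakobson and Kokarev \cite{AJK}.

\begin{lemma}\label{gen}
The K\"ahler forms with $\Lambda=0$ are $\CI$-dense in their class.
\end{lemma}

\begin{proof}
In a given open set of K\"ahler forms choose $\omega$ with $\dim\Lambda$
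minimal, and suppose that $0\ne\psi\in\Lambda.$ Along a path $\omega_{sw},$
with $s$ small, the spectral projection of $-\Delta_s$ for a small interval
around $1$ is smooth and of constant rank. By minimality its range is
$\ker(\Delta_s+1).$ Thus $\psi$ extends to a smooth family with
$(\Delta_s+1)\psi_s=0.$ Differentiate at $s=0,$ pair with $\psi$ and
integrate by parts. In a unitary frame, using
$\psi_{k\bar jj}=(\Delta\psi)_k=-\psi_k,$ we find
\[
0=\int\psi\,\psi_{k\bar j}\,w_{j\bar k}\,\nu
=\int w\,\big(|\pa\bar\pa\psi|^2-2|\pa\psi|^2+\psi^2\big)\,\nu.
\]
Since $w$ is arbitrary the last bracket vanishes identically. This is
impossible at a maximum of $\psi^2.$
\end{proof}

\begin{proposition}\label{open}
For any Fano manifold, $\cP^\circ(X)$ is $\CI$-dense in $\cP(X).$
\end{proposition}

\begin{proof}
The normalized Ricci potential depends continuously on the metric in the
$\CI$ topology. So by Lemma~\ref{gen} every admissible function is a
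$\CI$-limit of functions $F$ belonging to metrics with $\Lambda=0.$ For
such an $F,$ Proposition~\ref{red} shows that $F+H$ is admissible whenever
$\|H\|_\infty$ is small.
\end{proof}

\section{$\CP^n$}\label{proj}

In this section and the next, $\omega$ is the Fubini--Study form. Then
$\Lambda$ consists of the functions
\[
\theta_A(z)=\langle Az,z\rangle/|z|^2,\qquad A=A^*,\ \Tr A=0.
\]
In the affine coordinate $\zeta=(z_1,\dots,z_n)/z_0,$
\begin{equation}
\nu\{|\zeta|>R\}=1-\Big(\frac{R^2}{1+R^2}\Big)^n\le\frac n{R^2}.
\label{tail}\end{equation}
The proof of density uses the fact that an automorphism which is close to
having rank one pulls any function back to one which is nearly constant in
the mean.

\begin{proof}[Proof of Prop-P]
Let $F\in\CI(\CP^n).$ After a unitary transformation and the addition of a
constant, $F$ and $dF$ vanish at $\zeta=0,$ so
$|F(\zeta)|\le C\min(1,|\zeta|^2).$ For small $\rho>0$ let $g_\rho$ be the
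automorphism $\zeta\mapsto\rho\zeta$ and put $H=F\circ g_\rho.$ Then
$\|H\|_\infty=\|F\|_\infty$ and, by \eqref{tail},
\[
\|H\|_1\le C\int_0^1\min(1,n\rho^2/s)\,ds\le C\rho^2\log(1/\rho).
\]
By Proposition~\ref{red} there is $\theta\in\Lambda,$ of size
$O(\rho^2\log(1/\rho)),$ such that $H+\theta$ is admissible. Hence so is
$F+\theta\circ g_\rho^{-1}.$

The map $g_\rho^{-1}$ is induced by $D=\operatorname{diag}(\rho,1,\dots,1),$
and $\rho\le|Dz|\le1$ on the unit sphere. Since $\theta$ is homogeneous of
degree zero and lies in a fixed finite-dimensional space,
$\|\theta\circ g_\rho^{-1}\|_{C^j}\le C_j\rho^{-j}\|\theta\|_\infty.$
Interpolating between $j=1$ and $j=2,$
\[
\|\theta\circ g_\rho^{-1}\|_{C^{1,\gamma}}
\le C\rho^{1-\gamma}\log(1/\rho)\longrightarrow0.
\]
Together with Proposition~\ref{open} this proves the first statement.

For the second, take $F_0=\theta_A$ with $A$ diagonal and having distinct
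entries. This is a Morse function, its critical points are the $N$
coordinate points, and $\xi=\nabla F_0$ is real holomorphic. Any $F$ which
is $C^2$-close to $F_0$ has a critical point near each coordinate point. By
composing with an automorphism near the identity, which preserves the
closeness, we can assume that $dF$ vanishes at the coordinate points
themselves. If $d$ is the distance to these points then
\[
|\nabla F_0|\ge cd,\qquad|\nabla(F-F_0)|\le Cd\,\|F-F_0\|_{C^2}.
\]
So $\xi F\ge\frac12|\nabla F_0|^2$ once $F$ is close enough, which is
incompatible with \eqref{KW}. Thus a $C^2$-neighborhood of $F_0$ contains
no admissible function.
\end{proof}

\section{Boundary strata}\label{strata}

The function $\Gamma$ is not smooth up to the boundary of $\cS.$ We lift it
to the unit sphere $\bbS$ in the complex $N\times N$ matrices, on which the
rank strata are the isotropy types for the right action of $\UU(N);$ see
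\cite{ADMV} for the structure of this stratification. The map $B\mapsto
BB^*$ identifies $\bbS/\UU(N)$ with $\cS.$ The lift is
\[
\tG(B)=\bbE\,h(BW),
\]
where $W$ is a standard complex Gaussian vector. We regard non-zero
matrices as points of $\bbS$ by scaling.

\begin{lemma}\label{reg}
The function $\tG$ is $C^1$ on $\bbS$ and $C^3$ where the rank is at least
two, with local bounds in terms of $\|h\|_{C^3}.$
\end{lemma}

\begin{proof}
The derivatives of order $j$ of $h(BW)$ with respect to $B$ are bounded by
$C|W|^j|BW|^{-j}.$ Near a matrix of rank $k$ we have $|BW|\ge c|W'|,$ where
$W'$ is the projection of $W$ to a $k$-plane depending on $B.$ So for
$j<2k$ these derivatives are locally bounded in $L^q$ for some $q>1.$ The
same bounds hold if $h$ is cut off smoothly at distance $\delta$ from
$0\in\bbC^N.$ The resulting expectations are smooth in $B,$ and by
H\"older's inequality they converge locally in $C^j$ as $\delta\to0.$
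\end{proof}

Let $S\in\cS_k$ and choose unitary coordinates with $\im S=\bbC^k\times0.$
By polar decomposition of the first $k$ rows, every orbit near that of $S$
has a representative
\begin{equation}
B=\begin{pmatrix}P&0\\ R&Y\end{pmatrix},\qquad P=P^*>0,\quad\Tr P^2=1.
\label{slice}\end{equation}
It is unique up to the right action of $\UU(N-k)$ on $Y.$ The pairs $(P,R)$
parameterize $\cS_k$ near $S;$ let $x$ be real coordinates for them
centered at $S.$ Then $\cS$ is parameterized near $S$ by $x$ and
$T=YY^*\ge0.$ Since $\tG$ is even in $Y,$ its critical orbits of rank less
than $N$ are exactly the boundary critical points.

Suppose that $S$ is one of these. Let $K$ be the Hessian matrix of
$\Gamma_k$ at $x=0$ and let $Q$ be the matrix of $Q_S.$ The linear vector
field
\[
\xi_S=(Kx,QY)
\]
on the slice \eqref{slice} commutes with $\UU(N-k),$ so it extends to an
invariant vector field near the orbit.

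\begin{lemma}\label{model}
If $S$ is non-degenerate then $\xi_S\tG>0$ for all small $(x,Y)\ne0.$
\end{lemma}

\begin{proof}
If $k\ge2$ we can use Taylor's formula, by Lemma~\ref{reg}. The quadratic
part of $\tG$ is $\frac12\langle Kx,x\rangle+\Tr(Y^*QY),$ so
\[
\xi_S\tG=|Kx|^2+2|QY|^2+O(|x|^3+|Y|^3),
\]
which is positive.

If $k=1$ take $x=R\in\bbC^n.$ In the affine chart $\tG=\bbE\,h(x+Y\zeta),$
where $\zeta$ has law $\nu,$ and the derivatives of $h$ in this chart are
bounded. Put $y=|Y|.$ Since $\bbE|\zeta|<\infty,$
\begin{equation}
\bbE\,dh_{x+Y\zeta}(Kx)=|Kx|^2+O(|x|^3+|x|y).
\label{tan}\end{equation}
This settles the case $y=0.$ For $y>0$ the other term in $\xi_S\tG$ is
$\bbE\,dh_{x+Y\zeta}(QY\zeta).$ By \eqref{tail} the region $|\zeta|>1/y$
contributes $O(y^2).$ On its complement we expand
\[
dh_{x+Y\zeta}(QY\zeta)=dh_x(QY\zeta)+d^2h_x(Y\zeta,QY\zeta)
+O(y^3|\zeta|^3).
\]
The remainder also contributes $O(y^2).$ By unitary invariance the linear
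term, and the complex bilinear part of the quadratic term, average to
zero. Thus
\begin{equation}
\bbE\,dh_{x+Y\zeta}(QY\zeta)=2\ell\,\big(|QY|^2+O(|x|y^2)\big)+O(y^2),
\label{nor}\end{equation}
where $\ell=n^{-1}\bbE\big(|\zeta|^2;|\zeta|\le1/y\big)\sim2\log(1/y).$
Since $\ell\to\infty,$ all the errors in \eqref{tan} and \eqref{nor} are
$o(|x|^2+\ell y^2),$ and the sum is positive.
\end{proof}

\begin{proposition}\label{deg}
If $h$ is non-degenerate then there are finitely many boundary critical
points, the zero set of $\nabla\Gamma_N$ is compact in $\cS_N,$ and its
total index is $1-\sigma(h).$
\end{proposition}

\begin{proof}
The critical set of $\tG$ is compact, and by Lemma~\ref{model} each
boundary critical orbit is isolated in it. This gives the first two
statements. After a perturbation with compact support in $\cS_N,$ which
does not alter the total index, we may assume that $\Gamma_N$ is a Morse
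function. Its critical points then have the same local model as the others,
with $Y$ absent.

By a partition of unity and averaging there is a smooth invariant vector
field $\xi$ on $\bbS$ which equals $\xi_S$ near each critical orbit and
satisfies $\xi\tG>0$ off these orbits. The time-one map of $-\xi$ descends
to a continuous map of $\cS,$ whose fixed points are exactly the critical
points. Near each of them it is
\[
(x,T)\longmapsto(e^{-K}x,\ e^{-Q}Te^{-Q}).
\]

We compute the fixed point index, for which see \cite{Do}, by the product
formula. The first factor has index $(-1)^{\ind(S)}.$ If $Q>0$ the second
is a linear contraction of the cone $T\ge0,$ so has index $1.$ Otherwise
let $w$ be a unit eigenvector of $Q$ with eigenvalue $-q<0.$ For $s>0$ the
map $T\mapsto e^{-Q}Te^{-Q}+sww^*$ has no fixed point in the cone, since
this would give
\[
\langle Tw,w\rangle=e^{2q}\langle Tw,w\rangle+s.
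\]
So in this case the index is $0.$ As $\cS$ is compact and convex the
indices add up to $1.$ The boundary contributes $\sigma(h)$ and the
interior contributes the total index of $\nabla\Gamma_N.$
\end{proof}

The passage from this to the equation is the usual finite-dimensional
reduction, as in \cite{CY2,AGP}.

\begin{proposition}\label{exist}
If $h$ is non-degenerate and $\sigma(h)\ne1$ then $\epsilon h$ is
admissible for small $|\epsilon|.$
\end{proposition}

\begin{proof}
The map $(v,\theta)\mapsto\log(\MA(v)/\nu)+v-\theta,$ from
$(C^{2,\gamma}\cap\Lambda^\perp)\times\Lambda$ to $C^{0,\gamma},$ has
invertible derivative at $0.$ So for $H$ small in $C^{0,\gamma}$ there is a
unique small solution of $\MA(v)=e^{H+\theta-v}\nu.$ The correction
\[
\theta(H)=-\Pi_\Lambda H+O(\|H\|_{C^{0,\gamma}}^2)
\]
is continuous and $\UU(N)$-equivariant.

For $g\in\GL(N,\bbC)$ we have $\tG(g)=\int(h\circ g)\,\nu.$ If $A$ is
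Hermitian and traceless then
$(e^A)_*\nu=(|z|/|e^{-A}z|)^{2N}\nu,$ and so
\[
\frac d{ds}\tG(ge^{sA})\Big|_{s=0}=2N\int(h\circ g)\,\theta_A\,\nu.
\]
It follows that $g\mapsto-\epsilon^{-1}\theta(\epsilon h\circ g)$ defines a
continuous vector field on any given compact part of $\cS_N,$ for small
$\epsilon\ne0.$ As $\epsilon\to0$ it converges uniformly to a positive
multiple of the gradient of $\Gamma_N$ for the invariant metric. By
Proposition~\ref{deg} it has a zero. At this zero $\epsilon h\circ g$ is
admissible, and hence so is $\epsilon h.$
\end{proof}

The next result completes the proof of Prop-I.

\begin{proposition}\label{dense}
The non-degenerate functions form an open dense subset of $\CI(\CP^n),$ on
which $\sigma$ is locally constant and not identically $1.$
\end{proposition}

\begin{proof}
A non-degenerate boundary critical point persists under a small change of
$h,$ with the same index and the same signature of $Q_S.$ The estimates in
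Lemma~\ref{model} hold uniformly, in a neighborhood of fixed size. Outside
such neighborhoods no boundary critical points appear, by
Lemma~\ref{reg}. This proves openness and local constancy.

For $S\in\cS_k,$ $k\le n,$ put $J_Sh=(d\Gamma_k(S),Q_S).$ This is linear in
$h$ and takes values in a space of dimension $N^2-1=\dim\Lambda.$ We claim
that it is injective on $\Lambda.$ For $h=\theta_A$ the derivative of
$\Gamma_k$ along the curve $e^{sA}Se^{sA},$ normalized to have trace one,
is
\[
2\,\bbE\,\big(|AZ|^2|Z|^2-\langle AZ,Z\rangle^2\big)/|Z|^4.
\]
If this vanishes then $A$ acts as a scalar $a$ on $\im S,$ and $Q_S$ is a
positive multiple of the restriction of $A-a$ to $\ker S.$ So
$J_S\theta_A=0$ forces $A=0.$ Thus $J_S$ maps $\Lambda$ onto its target. By
parametric transversality, for any $h$ and almost every $A$ the function
$h+\theta_A$ is non-degenerate.

It remains to find a function with $\sigma\ne1.$ For $n=1$ take a traceless
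quadratic form on the two-sphere with distinct non-zero eigenvalues; then
$\sigma$ is even. So let $n\ge2,$ write $z=(z',z_n)$ and let $S_0\in\cS_n$
be the normalized projection onto $z_n=0.$ Choose $h_0$ equal, near this
hyperplane, to
\[
\sum_{j<n}\frac{|z_j|^4}{|z'|^4}
+\frac{|z_n|^2\langle Cz',z'\rangle}{|z'|^4},
\]
where $C$ is Hermitian, traceless and invertible. In \eqref{slice} take $P$
proportional to $e^A,$ with $A$ traceless. On $\CP^{n-1}$ the first term of
$h_0,$ less its mean $2/(n+1),$ is a second eigenfunction. Expanding
$(e^A)_*\nu$ to second order therefore shows that $J_{S_0}h_0=0,$ and that
the quadratic part of $\Gamma_n$ at $S_0$ is
\[
c_1\Big(\sum_jA_{jj}^2-\frac{\Tr A^2}{n+1}\Big)+c_2\,RCR^*,
\qquad c_1,c_2>0.
\]
This form is non-degenerate.

Next, for every boundary point $S\ne S_0,$ the map $J_S$ is still onto when
restricted to $\ker J_{S_0}.$ To see this, note that a non-zero combination
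of the components of $J_S$ is a distribution given by integrating normal
derivatives over $\bbP(\im S)$ against real analytic coefficients. Its
support is therefore $\bbP(\im S),$ and it can agree with such a
combination for $S_0$ only if $\im S=\im S_0.$ In that case the
coefficients of the normal derivatives of orders $0,$ $1$ and $2$ have the
form
\[
a\,q^{-n-1},\qquad b\,q^{-n},\qquad c\,q^{-n+1},\qquad
q=\langle S^{-1}z',z'\rangle,
\]
where $a,$ $b,$ $c$ are polynomials in $(z',\bar z')$ of degrees $2,$ $1,$
$0.$ The polynomials $q$ for $S$ and $S_0$ are irreducible and not
proportional, so agreement forces all the coefficients to vanish.

By transversality and Baire's theorem there is consequently an
$h\in\ker J_{S_0},$ close to $h_0,$ for which every boundary critical point
other than $S_0$ is non-degenerate. The Hessian at $S_0$ remains
non-degenerate, so the boundary critical points are finite in number. Now
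add $s|z_n|^2/|z|^2$ to $h,$ with $s\ne0$ small. Then $S_0$ is still
critical, $Q_{S_0}$ has the sign of $s,$ and the other terms in \eqref{sum}
are unchanged. The values of $\sigma$ for the two signs of $s$ differ by
one, so they are not both $1.$
\end{proof}

\section{Subcritical approximation}\label{sub}

A general Fano manifold may have no continuous automorphisms, so the
dilations of \S\ref{proj} are replaced by a variational argument. Fix
$\omega$ and normalize all K\"ahler potentials by $\sup u=0.$ Let
\[
E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j}\le0
\]
be the Monge--Amp\`ere energy and, for $0<t\le1,$ set
\[
D_{F,t}(u)=|E(u)|-\frac1t\log\int e^{F-tu}\mu.
\]
The critical points of this functional are the solutions of
\begin{equation}
\MA(u)=\frac{e^{F-tu}\mu}{\int e^{F-tu}\mu}.
\label{subeq}\end{equation}
We need the following results.
\begin{enumerate}
\item[(A)] There is $\alpha\in(0,1)$ such that $\int e^{-\alpha u}\mu\le C$
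for all potentials; Tian \cite{Ti1}.
\item[(M)] For all potentials $\log\int e^{-4u}\mu\le C(1+|E(u)|);$ this is
a case of the Moser--Trudinger inequality of Berman and Berndtsson
\cite{BB}.
\item[(V)] If $D_{F,t}\ge\delta|E|-C$ for some $\delta>0,$ then $D_{F,t}$
attains its infimum at a smooth solution of \eqref{subeq}; see
\cite{BBGZ,Be1}, together with (K) and (R).
\item[(L)] The manifold $X$ is K-semistable if and only if $D_{0,1}$ is
bounded below, and also if and only if for every $t<1$ there is a K\"ahler
form with $\Ric(\omega_u)>t\omega_u;$ C.~Li \cite{CL}.
\end{enumerate}

Write $t=1-s+s\alpha$ with $0<s<1.$ By H\"older's inequality and (A),
\[
\log\int e^{F-tu}\mu\le(1-s)\log\int e^{F-u}\mu+Cs,
\]
where $C$ depends on $F$ but not on $s.$ Hence
\begin{equation}
tD_{F,t}(u)\ge(1-s)D_{F,1}(u)+s\alpha|E(u)|-Cs.
\label{interp}\end{equation}

The essential point is that the uniform norm of a solution grows at most
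linearly with its energy. We obtain this by comparison with an auxiliary
Monge--Amp\`ere equation, a device used for instance by Chen and Cheng
\cite{CC}.

\begin{lemma}\label{sup}
Every smooth solution of \eqref{subeq} satisfies
$\|u\|_\infty\le C(1+|E(u)|),$ where $C$ depends only on $\omega$ and
$\osc F,$ and not on $t\in(0,1].$
\end{lemma}

\begin{proof}
Since $u\le0,$ \eqref{subeq} gives $\MA(u)\le e^{\osc F}e^{-u}\mu.$ Put
\[
f=e^{-2u}\Big(\int e^{-4u}\mu\Big)^{-1/2}.
\]
Then $\int f^2\mu=1,$ so $b=1-\int f\mu$ lies in $[0,1].$ By Yau's theorem
\cite{Ya} there is a smooth solution of $\MA(v)=(f+b)\mu,$ and by (K) its
oscillation is bounded in terms of $\omega$ alone. At a minimum $x$ of
$u-v$ we have $\omega_u\ge\omega_v,$ so $e^{\osc F}e^{-u(x)}\ge f(x).$ That
is,
\[
-u(x)\le\osc F+\frac12\log\int e^{-4u}\mu.
\]
Since $u\ge u(x)-\osc v$ everywhere, the result follows from (M).
\end{proof}

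\begin{proof}[Proof of the Main Theorem]
Suppose first that $X$ is K-semistable and let $F\in\CI(X).$ As
$|D_{F,1}-D_{0,1}|\le\|F\|_\infty,$ (L) shows that $m=\inf D_{F,1}$ is
finite. By \eqref{interp} and (V), for $\alpha<t<1$ the functional
$D_{F,t}$ has a smooth minimizer $u_t.$ For each fixed $u$ we have
$D_{F,t}(u)\to D_{F,1}(u)$ as $t\to1,$ and hence
$\limsup D_{F,t}(u_t)\le m.$ By \eqref{interp} again,
\[
0\le s\alpha|E(u_t)|\le tD_{F,t}(u_t)-(1-s)m+Cs,
\]
so $(1-t)|E(u_t)|\to0.$ Lemma~\ref{sup} now gives
$(1-t)\|u_t\|_\infty\to0.$ But \eqref{subeq} is precisely \eqref{eq} for
the function $F+(1-t)u_t,$ which is therefore admissible. Thus $\cP(X)$ is
dense for the uniform norm, and by Proposition~\ref{open} so is
$\cP^\circ(X).$

Conversely, suppose that there are admissible functions of arbitrarily
small oscillation. Given $\epsilon>0,$ take as reference form for the
moment one whose Ricci potential has oscillation at most $\epsilon,$ so
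that $\mu\le e^\epsilon\nu.$ For a potential $u$ let $u^\tau,$
$0\le\tau\le1,$ be the bounded geodesic from $0$ to $u.$ It is convex and
Lipschitz in $\tau,$ so its right derivative $\dot u$ at $\tau=0$ is
bounded and non-positive. Along the geodesic $E$ is affine, and
$-\log\int e^{-u^\tau}\mu$ is convex by the theorem of Berndtsson
\cite{Bn}. From $\tau E(u)=E(u^\tau)\le\int u^\tau\nu$ we get
$E(u)\le\int\dot u\,\nu.$ Therefore
\[
-\log\int e^{-u}\mu\ge\int\dot u\,\mu\ge e^\epsilon\int\dot u\,\nu
\ge e^\epsilon E(u).
\]
A change of reference form alters both ends of this inequality by bounded
amounts. So for our fixed $\omega$ and every $\epsilon>0,$
\[
D_{0,1}\ge-(e^\epsilon-1)|E|-C_\epsilon.
\]
Given $t\in(\alpha,1),$ choose $\epsilon$ with $e^\epsilon-1<s\alpha.$ Then
\eqref{interp} and (V) provide a solution of \eqref{subeq} with $F=0,$ and
for this solution
\[
\Ric(\omega_u)=t\omega_u+(1-t)\omega>t\omega_u.
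\]
By (L), $X$ is K-semistable.
\end{proof}

\end{document}
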